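\documentclass[11pt]{amsart}

\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\lambda}
\newcommand{\DD}{\mathcal{D}}

\title[The two-component general heavenly system]{A short derivation of the two-component\\ general heavenly system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kry\'nski and Sergyeyev that describes 4-dimensional hyper-para-Hermitian metrics by an integrable system for two functions. The proof uses only the Frobenius theorem and the quotient rule. The system, its Lax pair and the metric are all read off from one frame, which also corrects the original formula for the metric. The same frame yields the reduction to the general heavenly equation in the hyper-para-K\"ahler case.
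\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Schief's general heavenly equation \cite{Sch} governs anti-self-dual Ricci-flat metrics in dimension four, see also \cite{DF,KSS,MS,PS}. Kry\'nski and Sergyeyev \cite{KS} extended it to a system for two functions which describes the larger class of hyper-para-Hermitian metrics. The purpose of this note is to prove their theorem directly from the definition.

A conformal metric $[g]$ on a 4-manifold $M$ is \emph{hyper-para-Hermitian} if it is equipped with endomorphisms $I$, $K$ and $J=IK=-KI$ of $TM$ whose eigenbundles (complex ones in the case of $J$) are involutive, and which satisfy\footnote{The last three signs are reversed in \cite{KS}. That is a misprint, since with $J=IK$ it would force $g=0$.}
\[
I^2=K^2=1,\qquad g(X,Y)=g(JX,JY)=-g(IX,IY)=-g(KX,KY).
\]
It is \emph{hyper-para-K\"ahler} if the 2-forms $g(I\cdot,\cdot)$, $g(J\cdot,\cdot)$, $g(K\cdot,\cdot)$ are closed for some metric $g$ in the class.

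All objects are smooth and all statements are local. Subscripts on functions denote partial derivatives in coordinates $(x^1,\ldots,x^4)$, and $\partial_i=\partial_{x^i}$. We fix any pairwise distinct real numbers $\la_1,\ldots,\la_4$ and write $\la_{ij}=\la_i-\la_j$. For functions $u$ and $v$ we put
\[
\Delta=u_3v_4-u_4v_3,\qquad \mu=du-u_1dx^1,\qquad \nu=dv-v_2dx^2.
\]

\begin{theorem}[Kry\'nski--Sergyeyev]\label{main}
Near any point, a hyper-para-Hermitian metric $[g]$ on a 4-manifold is represented in suitable coordinates by
\begin{equation}\label{metric}
g=\omega^1\omega^4-\omega^2\omega^3,
\end{equation}
with
\begin{equation}\label{coframe}
\begin{aligned}
\omega^1&=\frac{u_3\nu+u_2v_3\,dx^2}{\la_{14}},\qquad&
\omega^2&=\frac{v_3\mu+v_1u_3\,dx^1}{\la_{42}},\\
\omega^3&=\frac{u_4\nu+u_2v_4\,dx^2}{\la_{31}},&
\omega^4&=\frac{v_4\mu+v_1u_4\,dx^1}{\la_{23}}.
\end{aligned}
\end{equation}
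Here $u_2v_1\Delta\neq0$ and the pair $(u,v)$ solves the system
\begin{equation}\label{system}
E(u)=0,\qquad E(v)=0,
\end{equation}
where
\[
\begin{aligned}
E(f)=\la_{34}\la_{12}v_1u_2f_{34}&+\la_{23}\la_{14}(v_1u_4f_{23}-v_3u_4f_{12}+v_3u_2f_{14})\\
&-\la_{24}\la_{13}(v_1u_3f_{24}-v_4u_3f_{12}+v_4u_2f_{13}).
\end{aligned}
\]
Conversely, \eqref{metric} is hyper-para-Hermitian for every solution with $u_2v_1\Delta\neq0$.

The operators
\[
\begin{aligned}
L_0&=\la_{24}(\la_1-\la)u_2v_4\partial_1-\la_{14}(\la_2-\la)u_4v_1\partial_2+\la_{12}(\la_4-\la)u_2v_1\partial_4,\\
L_1&=\la_{23}(\la_1-\la)u_2v_3\partial_1-\la_{13}(\la_2-\la)u_3v_1\partial_2+\la_{12}(\la_3-\la)u_2v_1\partial_3
\end{aligned}
\]
form an isospectral Lax pair: for $u_2v_1\neq0$, system \eqref{system} holds if and only if $[L_0,L_1]\in\spn\{L_0,L_1\}$ for all $\la$.
\end{theorem}

The system and the Lax operators are exactly those of \cite[Theorem 1]{KS}, and the metrics and the constants $\la_i$ are as general as there. The 1-forms \eqref{coframe} differ from those printed in the arXiv text of \cite{KS}, and it is with this correction that we prove the theorem. The Remark in Section~\ref{sec:hermitian} shows that the printed forms do not recover the metric from which $u$ and $v$ were constructed, and that they can produce a metric which is not hyper-para-Hermitian.

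The proof in \cite{KS} starts from the correspondence between hyper-para-Hermitian structures and Kronecker webs, which is obtained in \cite{Kpleb} from a theorem of Nagy on the Chern connection. It then reduces a pair of vector fields with sixteen unknown coefficients to the Lax pair, and leaves the expansion of their commutator to the reader. We keep the coordinates and the unknowns of \cite{KS}; the use of such coordinates for the general heavenly equation is due to Konopelchenko, Schief and Szereszewski \cite{KSS}. The simplification comes from working in a frame of eigenvectors of $I$ on which $K$ acts by a permutation. No coefficients then have to be solved for, and the brackets of the frame are values of the Hessians of $u$ and $v$, so the commutator need not be expanded. The web correspondence is replaced by counting the roots of a quadratic polynomial, a device familiar from Veronese webs, cf.\ \cite{BD,P}. The general relation between hyper-Hermitian null frames and Lax pairs can be found in \cite{D}. None of these results is assumed below.

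The same frame gives a brief proof of the second theorem of \cite{KS}.

\begin{theorem}[Kry\'nski--Sergyeyev]\label{kahler}
For every solution $w$ of the general heavenly equation
\begin{equation}\label{ghe}
G:=\la_{12}\la_{34}w_{12}w_{34}+\la_{14}\la_{23}w_{14}w_{23}-\la_{13}\la_{24}w_{13}w_{24}=0,
\end{equation}
the pair $(u,v)=(w_1,w_2)$ solves \eqref{system}. The structures that Theorem~\ref{main} assigns to such pairs are, locally, exactly the hyper-para-K\"ahler ones.
\end{theorem}

Section~\ref{sec:hermitian} contains the whole proof of Theorem~\ref{main}. Section~\ref{sec:kahler} deduces Theorem~\ref{kahler}.

\section{Hyper-para-Hermitian structures}\label{sec:hermitian}
We first compute the brackets of four explicit vector fields, and then find these fields in an arbitrary hyper-para-Hermitian structure. The indices $j,k$ take the values $3,4$ and are never summed. For functions $u,v$ with $u_2v_1\neq0$, set
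\begin{equation}\label{frame}
A_k=\la_{1k}\Big(\partial_k-\frac{u_k}{u_2}\partial_2\Big),\qquad
B_k=\la_{2k}\Big(\partial_k-\frac{v_k}{v_1}\partial_1\Big).
\end{equation}

\begin{lemma}\label{lem:bracket}
For all real or complex constants $s,t$,
\begin{equation}\label{key}
[sA_3+tB_3,\,sA_4+tB_4]=\frac{st}{u_2v_1}\Big(\frac{E(u)}{u_2}\partial_2-\frac{E(v)}{v_1}\partial_1\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $f''$ be the Hessian of $f$ in the coordinates $x^i$, viewed as a symmetric bilinear form. By the quotient rule, the componentwise derivatives of $A_j$ and $B_k$ along a vector $W$ are $-u''(A_j,W)\partial_2/u_2$ and $-v''(B_k,W)\partial_1/v_1$. Hence
\[
[A_3,A_4]=[B_3,B_4]=0,\qquad
[A_j,B_k]=\frac{u''(A_j,B_k)}{u_2}\partial_2-\frac{v''(A_j,B_k)}{v_1}\partial_1,
\]
and the left side of \eqref{key} is $st([A_3,B_4]-[A_4,B_3])$. Finally,
\[
u_2v_1f''(A_j,B_k)=\la_{1j}\la_{2k}(v_1u_2f_{jk}-v_1u_jf_{2k}+v_ku_jf_{12}-v_ku_2f_{1j})
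\]
and $\la_{13}\la_{24}-\la_{14}\la_{23}=\la_{12}\la_{34}$, so $E(f)=u_2v_1\big(f''(A_3,B_4)-f''(A_4,B_3)\big)$.
\end{proof}

Given a hyper-para-Hermitian structure, write $TM=V\oplus H$ with $V=\ker(I-1)$ and $H=\ker(I+1)$, and let $\pi_V,\pi_H$ be the projections. Since $K$ anticommutes with $I$, it interchanges $V$ and $H$. Both therefore have rank two.

\begin{lemma}\label{lem:pencil}
The distribution $\DD_t=\{X+tKX\mid X\in V\}$ is involutive for every $t\in\R$.
\end{lemma}
\begin{proof}
As $\DD_t=\ker(\pi_H-tK\pi_V)$, we must show that
\[
(\pi_H-tK\pi_V)[X+tKX,\,Y+tKY]=0
\]
for sections $X,Y$ of $V$. The coefficient of $t^3$ on the left is $-K\pi_V[KX,KY]$, which is zero because $H$ is involutive. What remains has degree at most two in $t$. It vanishes at $t=0,1,-1$, where $\DD_t$ is an eigenbundle of $I$ or $K$, so it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
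\emph{The system.} Fix $p\in M$. By the Frobenius theorem, any covector at $p$ that annihilates an involutive distribution is the differential at $p$ of a first integral of that distribution. The numbers $t_k=-\la_{1k}/\la_{2k}$ are nonzero, so each $\DD_{t_k}$ is complementary to $V$. We can thus choose first integrals $x^k$ of $\DD_{t_k}$ such that $dx^3$ and $dx^4$ are independent on $V$. Let $A_3,A_4$ be the frame of $V$ with $dx^k(A_j)=\la_{1k}\delta^k_j$, and let $B_j=KA_j$. Since $dx^k(A_j+t_kB_j)=0$, we have
\begin{equation}\label{norm}
dx^k(A_j)=\la_{1k}\delta^k_j,\qquad dx^k(B_j)=\la_{2k}\delta^k_j.
\end{equation}
Next choose first integrals $x^1,u$ of $V$ and $x^2,v$ of $H$ such that, at $p$,
\[
dx^1=dx^3\circ\pi_H,\quad du=dx^4\circ\pi_H,\qquad dx^2=dx^4\circ\pi_V,\quad dv=dx^3\circ\pi_V.
\]
By \eqref{norm} these four covectors form a basis. Also $du=dx^4-dx^2$ and $dv=dx^3-dx^1$ at $p$. Hence $(x^1,\ldots,x^4)$ is a chart, in which $u_2=v_1=\Delta=-1$ at $p$.

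The field $A_j$ annihilates $x^1$ and $u$, and $B_j$ annihilates $x^2$ and $v$. Together with \eqref{norm}, this says that they are the fields \eqref{frame}. Take $t\notin\{0,t_3,t_4\}$. By Lemma~\ref{lem:pencil} the bracket $[A_3+tB_3,A_4+tB_4]$ lies in $\DD_t$. By \eqref{key} it is annihilated by $dx^3$ and $dx^4$, which are independent on $\DD_t$ by \eqref{norm}. So the bracket is zero, and \eqref{key} gives \eqref{system}.

\smallskip
\emph{The metric.} By \eqref{frame}, the forms $\nu,dx^2$ vanish on $B_j$, the forms $\mu,dx^1$ vanish on $A_j$, and
\[
(\nu,\,u_2dx^2)(A_j)=\la_{1j}(v_j,-u_j),\qquad (\mu,\,v_1dx^1)(B_j)=\la_{2j}(u_j,-v_j).
\]
Therefore
\begin{equation}\label{dual}
\Delta^{-1}(\omega^1,\omega^2,\omega^3,\omega^4)\ \text{ is the coframe dual to }\ (A_4,B_4,A_3,B_3).
\end{equation}
Since $I$ reverses the sign of $g$, both $V$ and $H$ are totally null. Since $K$ does too, $g(A_j,B_k)=-g(A_k,B_j)$. The only nonzero scalar products in the frame are thus $g(A_4,B_3)=-g(A_3,B_4)$, and $g$ is a multiple of \eqref{metric}. The factor can be made positive, because starting with $-x^3$ in place of $x^3$ changes the sign of $g(A_4,B_3)$.

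Conversely, take a solution with $u_2v_1\Delta\neq0$. Then \eqref{dual} still holds, and we define $IA_k=A_k$, $IB_k=-B_k$, $KA_k=B_k$, $KB_k=A_k$. These involutions anticommute and reverse the sign of \eqref{metric}. The eigenbundles of $I$, $K$ and $IK$ are spanned by the pairs $sA_k+tB_k$ with $(s,t)=(1,0)$, $(0,1)$, $(1,\pm1)$, $(1,\pm i)$, and each pair commutes by \eqref{key}.

\smallskip
\emph{The Lax pair.} For $s=\la_2-\la$ and $t=\la-\la_1$ we have $s\la_{1k}+t\la_{2k}=\la_{12}(\la_k-\la)$, so
\[
L_0=u_2v_1(sA_4+tB_4),\qquad L_1=u_2v_1(sA_3+tB_3).
\]
Thus $[L_0,L_1]$ lies in $\spn\{L_0,L_1\}$ exactly when the right side of \eqref{key} does. This holds for all $\la$ if \eqref{system} is satisfied. Conversely, for $\la\notin\{\la_1,\ldots,\la_4\}$ we have $st\neq0$ and the span contains no nonzero combination of $\partial_1$ and $\partial_2$, so the condition forces \eqref{system}.
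\end{proof}

\begin{remark}
We explain the change of 1-forms; nothing else in the paper depends on this. The forms printed in \cite{KS} are
\[
\begin{aligned}
\hat\omega^1&=dx^4-\la_4(p^4+q^4),\qquad&\hat\omega^2&=\la_4^{-1}(dx^4-\la_2p^4-\la_1q^4),\\
\hat\omega^3&=dx^3-\la_3(p^3+q^3),&\hat\omega^4&=\la_3^{-1}(dx^3-\la_2p^3-\la_1q^3),
\end{aligned}
\]
where $p^k=v_1dx^1/(\la_{2k}v_k)$ and $q^k=u_2dx^2/(\la_{1k}u_k)$. They are undefined if $\la_3\la_4=0$. Let $\hat g=\hat\omega^1\hat\omega^4-\hat\omega^2\hat\omega^3$ and take $\la_1=0$. On the vector $W=\partial_4-(u_4/u_2)\partial_2$ the four forms have the values $0$, $1/\la_4$, $-u_4/u_3$, $0$, so
\[
\hat g(W,W)=\frac{u_4}{\la_4u_3}\neq0.
\]
But $W$ is a multiple of $L_0|_{\la=\la_1}$, which in the construction of \cite{KS}, as in ours, is null for the original metric. Hence $[\hat g]\neq[g]$.

In fact $\hat g$ need not be hyper-para-Hermitian. Take $(\la_1,\ldots,\la_4)=(0,2,1,-1)$, $u=x^2+\arctan x^3+x^4$ and $v=3x^1+3x^3+x^4$. All mixed second derivatives vanish, so \eqref{system} holds. With $\eta=dx^4-2dx^1$ we get
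\[
\hat g=(dx^1+dx^2+dx^4)(dx^3-2dx^1)+\eta\,\big(dx^3-dx^1+(1+(x^3)^2)\,dx^2\big).
\]
At the origin the first derivatives of $\hat g$ vanish, and its curvature is a nonzero multiple of the symmetric product of $dx^3\wedge dx^2$ and $dx^3\wedge\eta$. There $dx^3=\hat\omega^1+\hat\omega^2-\hat\omega^3+2\hat\omega^4$ is not null, so neither factor is self-dual or anti-self-dual. The curvature therefore restricts to a form of rank one or two on each of the 3-dimensional spaces $\Lambda^2_\pm$, and both halves of the Weyl tensor are nonzero. For a hyper-para-Hermitian metric one half vanishes \cite{DW}. We do not study which metrics can be written as $\hat g$ in some other chart.
\end{remark}

\section{Hyper-para-K\"ahler reduction}\label{sec:kahler}
The first step below is the volume-preserving criterion of Mason and Newman \cite{MN}, see also \cite[Section 2]{PS}, which we verify in our frame. The reparametrization of $u$ and $v$ that follows is taken from \cite{KS}.

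\begin{proof}[Proof of Theorem \ref{kahler}]
Put a hyper-para-Hermitian structure in the form of Theorem~\ref{main}. Up to constant factors, the three 2-forms of the metric $c(\omega^1\omega^4-\omega^2\omega^3)$ are $c(\omega^1\wedge\omega^4+\omega^2\wedge\omega^3)$ and $c(\omega^1\wedge\omega^3\pm\omega^2\wedge\omega^4)$. They are closed exactly when
\[
\sigma=c\,(s\omega^2-t\omega^1)\wedge(s\omega^4-t\omega^3)=\iota_{X_4}\iota_{X_3}\Omega
\]
is closed for all $s,t\in\R$, where $X_k=sA_k+tB_k$ and $\Omega=c\Delta^{-2}\omega^1\wedge\cdots\wedge\omega^4$. As $[X_3,X_4]=0$, Cartan's formula gives
\[
d\sigma=(\dv_\Omega X_4)\,\iota_{X_3}\Omega-(\dv_\Omega X_3)\,\iota_{X_4}\Omega.
\]
So the structure is hyper-para-K\"ahler if and only if the four fields \eqref{frame} preserve a common volume form.

In the chart $(x^1,u,x^3,x^4)$ the fields $A_k$ are constant multiples of the last two coordinate fields. The volume forms they preserve are therefore
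\[
\phi(x^1,u)\,dx^1\wedge du\wedge dx^3\wedge dx^4=\phi(x^1,u)\,u_2\,dx^1\wedge\cdots\wedge dx^4.
\]
Likewise, those preserved by the $B_k$ are $\psi(x^2,v)\,v_1\,dx^1\wedge\cdots\wedge dx^4$. The criterion becomes
\begin{equation}\label{vol}
\phi(x^1,u)\,u_2=\psi(x^2,v)\,v_1\quad\text{for some nowhere vanishing }\phi,\psi.
\end{equation}

For $(u,v)=(w_1,w_2)$, the product rule applied to each of the three terms of $G$ gives
\begin{equation}\label{pot}
E(w_i)=w_{12}G_i-w_{12i}G,\qquad i=1,2.
\end{equation}
Thus $G=0$ implies \eqref{system}, and \eqref{vol} holds with $\phi=\psi=1$.

Conversely, assume \eqref{vol}. Replace $u$ and $v$ by $\int\phi(x^1,u)\,du$ and $\int\psi(x^2,v)\,dv$. The fields \eqref{frame} do not change, so by \eqref{key} the new pair solves \eqref{system}, and it defines the same structure. Now $u_2=v_1$, whence $(u,v)=(w_1,w_2)$ for some $w$. By \eqref{pot}, $G/w_{12}$ depends only on $x^3$ and $x^4$. Subtracting from $w$ a function $h(x^3,x^4)$ with $\la_{12}\la_{34}h_{34}=G/w_{12}$ leaves $u$ and $v$ unchanged and yields \eqref{ghe}.
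\end{proof}

\end{document}
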